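\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\on}{\:\mbox{\rule{0.1ex}{1.2ex}\rule{1.1ex}{0.1ex}}\:}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Homology of metric manifolds by cutting currents]{The homology of metric manifolds by cutting currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Marti on the homology via integral currents of metric spaces homeomorphic to closed manifolds. The surjection onto singular homology in codimension one is obtained by cutting the metric fundamental class along the two sides of a collar and keeping one side. The isomorphism in dimension one is obtained without decomposing currents into curves. By iterating the cuts, we also show that the surjection exists and splits in every degree.
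\end{abstract}

\maketitle

\section{Introduction}

The integral currents of Federer and Fleming \cite{FF} form a chain complex, and on a closed Riemannian manifold this complex computes singular homology. By the work of Ambrosio and Kirchheim \cite{AK}, the complex is available in every complete metric space $X$. Its homology groups $H_k^\IC(X)$ agree with the singular groups $H_k(X)$ if $X$ is locally Lipschitz contractible \cite{Mitsuishi,RS}, but they can differ even if $X$ is homeomorphic to the two-sphere \cite[Section 5]{Marti}. For metric manifolds, that is, metric spaces homeomorphic to a manifold, the comparison in the top degree goes back to Basso, Marti and Wenger \cite{BMW} and was developed in \cite{CMMP,Marti2,MS}. It rests on the following notion.

\begin{definition}\label{def:class}
Suppose that a metric space $X$ with $\Ha^n(X)<\infty$ is homeomorphic to a closed, oriented, connected Riemannian $n$-manifold $M$. A cycle $T\in\bI_n(X)$ is called a metric fundamental class of $X$ if
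\begin{itemize}
\item[(a)] $\norm{T}\le C\Ha^n$ for some $C>0$;
\item[(b)] all Lipschitz maps $\varphi\colon X\to M$ satisfy $\varphi_\#T=\deg(\varphi)\bb{M}$.
\end{itemize}
\end{definition}

Here, $\norm{T}$ is the mass measure of $T$ and $\bb{M}$ is the current of integration over $M$. Such a class exists, for example, if $n=2$ or if $X$ is linearly locally contractible \cite{BMW}. The purpose of this article is to simplify the proofs of the two main results of Marti \cite[Theorems 1.2 and 1.3]{Marti}. The first concerns codimension one.

\begin{theorem}\label{thm:codim}
Let $X$ be a metric space of finite Hausdorff $n$-measure, homeomorphic to a closed, oriented, connected smooth $n$-manifold. If $X$ has a metric fundamental class, then there is a surjective homomorphism $H_{n-1}^\IC(X)\to H_{n-1}(X)$.
\end{theorem}

The proof in \cite{Marti}, which is the only earlier one we know, slices the metric fundamental class by maps to $\mathbb{S}^1$. Most of the work goes into this slice operator. It is defined in charts and shown to be independent of the chart by means of an embedding into $l^\infty$, approximate tangent spaces and Jacobians. It is then shown to commute with pushforwards, and the orientation of the slices of $\bb{M}$ is identified. We need none of these steps. Our cycle is a restriction of the boundary of a restriction of $T$. These operations commute with pushforwards by their definitions, and the only computation is an application of Stokes' theorem in $M$. The general facts that we use, collected in Section \ref{sec:prelim}, are classical, and the original proof relies on them as well.

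The second result concerns dimension one.

\begin{theorem}\label{thm:one}
Let $X$ be a quasiconvex metric space homeomorphic to a closed, connected smooth manifold, and assume that a $1$-dimensional small mass isoperimetric inequality for integral currents holds in $X$. Then $H_1^\IC(X)\cong H_1(X)$.
\end{theorem}

The proof in \cite{Marti} depends on the theorem of Bonicatto, Del Nin and Pasqualetto \cite{BDP} that an integral $1$-cycle is a countable sum of injective Lipschitz loops. We replace this structure theorem by an elementary lemma about finitely many points. All sums in our proof are finite, and we never use the mass bound on the fillings.

The method also gives the following extension of Theorem \ref{thm:codim}. We are not aware of an earlier proof for $0<k<n-1$.

\begin{theorem}\label{thm:all}
Let $X$ be as in Theorem \ref{thm:codim} and suppose that it has a metric fundamental class. Then, for every $k\geq 0$, there is a split surjective homomorphism $H_k^\IC(X)\to H_k(X)$.
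\end{theorem}

\medskip

The article is organized as follows. Section \ref{sec:prelim} recalls the background and defines the homomorphism $\Theta\colon H_k^\IC(X)\to H_k(X)$ that appears in all three theorems. Section \ref{sec:codim} contains the proof of Theorem \ref{thm:codim}. From \cite{Marti} we keep the plan of lifting hypersurfaces of $M$ through a Lipschitz map $\varphi\colon X\to M$ of degree one. Given a hypersurface, we thicken it to a collar $A$. The boundary of $T\on\varphi^{-1}(A)$ lives on two disjoint compact sets, one over each side of the collar. Each of the two parts is therefore a cycle, and one of them is the lift we want. Restrictions of this kind occur in \cite[Section 2.2]{Marti} as a way of localizing to a chart of $\mathbb{S}^1$ before slicing. Our observation is that they already produce the cycle.

In Section \ref{sec:one}, we prove Theorem \ref{thm:one} by constructing the inverse of $\Theta$. Replacing the edges of small triangles by short curves is an idea from \cite[Section 4]{Marti}. Riedweg and Sch\"appi \cite{RS} cut currents into pieces of small diameter and close up each piece; we do the same with pieces of small mass. Finally, Section \ref{sec:all} proves Theorem \ref{thm:all} by constructing a cap product with $T$. The construction is modeled on the zigzag in Weil's proof of the de Rham theorem \cite{Weil}; related cosheaf arguments for currents appear in \cite{DePauw,Mitsuishi}. The proof of Theorem \ref{thm:codim} uses nothing from the last two sections.

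\section{Preliminaries}\label{sec:prelim}

Throughout, metric spaces are compact, homology has integer coefficients, and $M$ is a closed, connected Riemannian manifold of dimension $n\geq 1$. (For $n=0$ the theorems are trivial.)

\subsection{Metric notions}
Open balls are denoted by $B(x,r)$. A space $X$ is quasiconvex if there is $c\geq 1$ such that any $x,y\in X$ are joined by a curve of length at most $c\,d(x,y)$. We recall the proof of a standard approximation result.

\begin{lemma}\label{lem:approx}
Every continuous map $\varrho\colon X\to M$ is homotopic to a Lipschitz map.
\end{lemma}

\begin{proof}
Embed $M$ smoothly in some $\R^m$. For small $\varepsilon>0$, the nearest point projection $r$ onto $M$ is defined and Lipschitz on the closed $\varepsilon$-neighborhood of $M$. The Stone--Weierstrass theorem gives a Lipschitz map $g\colon X\to\R^m$ with $|g-\varrho|<\varepsilon$. Then $r((1-s)\varrho+sg)$, $s\in[0,1]$, is a homotopy from $\varrho$ to the Lipschitz map $r\circ g$.
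\end{proof}

\subsection{Metric currents}
We use the theory of \cite{AK}. The integral $k$-currents in $X$ form a group $\bI_k(X)$, and the boundary $\partial$ makes $\bI_\bullet(X)$ a chain complex with homology $H_\bullet^\IC(X)$. We write $\bM(T)=\norm{T}(X)$ for the mass of $T$, $\spt T$ for its support, and $T\on A$ for its restriction to a Borel set $A$. The elements of $\bI_0(X)$ are the finite integer combinations of Dirac masses $\bb{x}$. If $k\geq 1$ and $T\in\bI_k(X)$, then $\norm{T}$ has no atoms. For a Lipschitz map $\varphi\colon X\to Y$ and a Borel set $A\subset Y$, the definitions give
\begin{equation}\label{eq:natural}
\varphi_\#\partial T=\partial\varphi_\#T
\quad\text{and}\quad
\varphi_\#\big(T\on\varphi^{-1}(A)\big)=(\varphi_\#T)\on A.
\end{equation}
In particular, $\varphi$ induces homomorphisms $\varphi_*^\IC\colon H_k^\IC(X)\to H_k^\IC(Y)$.

From slicing theory we need only the following basic fact \cite[Theorems 5.6 and 5.7]{AK}.

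\begin{theorem}\label{thm:cut}
Let $T\in\bI_k(X)$ and let $u\colon X\to\R$ be Lipschitz. For almost every $t\in\R$, the current $T\on\{u\le t\}$ is integral and, in case $\partial T=0$, its boundary is supported in $\spt T\cap\{u=t\}$.
\end{theorem}

For $k=0$ this is trivial, with the convention that $0$-currents have zero boundary.

\subsection{Homology}
Let $C_\bullet(X)$ be the singular chain complex, with boundary operator $b$. A chain $z$ whose simplices are Lipschitz defines an integral current $\bb{z}$. We have $\partial\bb{z}=\bb{bz}$ and $\varphi_\#\bb{z}=\bb{\varphi_\#z}$ for Lipschitz $\varphi$. For a Lipschitz curve $\gamma$, the mass of $\bb{\gamma}$ is at most the length of $\gamma$.

We use two classical theorems about the smooth manifold $M$. The first is due to Federer and Fleming \cite{FF}; for metric currents, see \cite[Theorem 1.3]{Mitsuishi} or \cite{RS}.

\begin{theorem}\label{thm:FF}
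For each $k\geq 0$, there is an isomorphism $\kappa\colon H_k^\IC(M)\to H_k(M)$ such that $\kappa[\bb{z}]=[z]$ for every Lipschitz singular $k$-cycle $z$ in $M$.
\end{theorem}

If $N\subset M$ is a closed, oriented smooth submanifold, then a smooth triangulation of $N$ shows that $\kappa[\bb{N}]=[N]$. For the second theorem, see \cite{Thom} or \cite[Section VI.11]{Bredon}.

\begin{theorem}\label{thm:hyper}
If $M$ is oriented, then every class in $H_{n-1}(M)$ is represented by a closed, oriented, smoothly embedded hypersurface, which may be disconnected.
\end{theorem}

Now suppose that $X$ is homeomorphic to $M$. Using Lemma \ref{lem:approx}, fix a Lipschitz map $\varphi\colon X\to M$ that is homotopic to a homeomorphism. Then $\varphi_*\colon H_k(X)\to H_k(M)$ is an isomorphism, and we define
\begin{equation}\label{eq:Theta}
\Theta=\varphi_*^{-1}\circ\kappa\circ\varphi_*^\IC\colon H_k^\IC(X)\to H_k(X).
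\end{equation}
By Theorem \ref{thm:FF},
\begin{equation}\label{eq:Theta-lip}
\Theta[\bb{z}]=[z]\quad\text{for every Lipschitz singular cycle $z$ in $X$.}
\end{equation}

\subsection{Isoperimetric inequalities}
A $1$-dimensional small mass isoperimetric inequality for integral currents holds in $X$ if there are $C,\Lambda>0$ such that each cycle $T\in\bI_1(X)$ with $\bM(T)<\Lambda$ equals $\partial V$ for some $V\in\bI_2(X)$ with $\bM(V)\le C\,\bM(T)^2$.

\section{Codimension one homology}\label{sec:codim}

\begin{proposition}\label{prop:codim}
Suppose that $M$ is oriented. Let $\varphi\colon X\to M$ be Lipschitz and let $T\in\bI_n(X)$ be a cycle with $\varphi_\#T=\bb{M}$. Then $\kappa\circ\varphi_*^\IC\colon H_{n-1}^\IC(X)\to H_{n-1}(M)$ is surjective.
\end{proposition}

\begin{proof}
Represent a non-zero class $\alpha\in H_{n-1}(M)$ by a hypersurface $N$ as in Theorem \ref{thm:hyper}, and put $u=d(\cdot,N)$. Since $M$ and $N$ are oriented, $N$ is two-sided. Thus, for small $t>0$, the set $\{u\le t\}$ is a collar $[-t,t]\times N$ bounded by two disjoint parallel copies $N_+$ and $N_-$ of $N$. Both represent $\alpha$ and, if they are labeled suitably, Stokes' theorem gives
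\[
\partial\big(\bb{M}\on\{u\le t\}\big)=\bb{N_+}-\bb{N_-}.
\]
By Theorem \ref{thm:cut}, we can choose $t$ such that
\[
R=\partial\big(T\on\{u\circ\varphi\le t\}\big)
\]
is an integral cycle supported in the union of the disjoint compact sets $K_\pm=\varphi^{-1}(N_\pm)$. Set $S=R\on K_+$. For $0<s<d(K_+,K_-)$, we have $S=R\on\{d(\cdot,K_+)\le s\}$, and $\spt R$ does not meet $\{d(\cdot,K_+)=s\}$. Hence $S$ is an integral cycle, again by Theorem \ref{thm:cut}. Finally, \eqref{eq:natural} yields
\[
\varphi_\#S=(\varphi_\#R)\on N_+=\big(\bb{N_+}-\bb{N_-}\big)\on N_+=\bb{N_+}.
\]
Therefore, $\kappa\varphi_*^\IC[S]=[N_+]=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Let $T$ be a metric fundamental class. The map $\varphi$ in \eqref{eq:Theta} has degree $\pm1$. After changing the sign of $T$ if necessary, Definition \ref{def:class}(b) gives $\varphi_\#T=\bb{M}$. By Proposition \ref{prop:codim}, the homomorphism $\Theta\colon H_{n-1}^\IC(X)\to H_{n-1}(X)$ is surjective.
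\end{proof}

\section{One-dimensional homology}\label{sec:one}

We begin by cutting currents into finitely many pieces. In this section, the next lemma is applied to a single current and the identity map. The general form is used in Section \ref{sec:all}.

\begin{lemma}\label{lem:partition}
Let $U_1,\dots,U_m$ be an open cover of a compact metric space $Y$. Let finitely many currents $S_l\in\bI_k(X_l)$ and Lipschitz maps $f_l\colon X_l\to Y$ be given. Then there is a partition of $Y$ into Borel sets $A_1,\dots,A_m$, possibly empty, such that $\overline{A_i}\subset U_i$ and all the currents $S_l\on f_l^{-1}(A_i)$ are integral.
\end{lemma}

\begin{proof}
Take compact sets $K_i\subset U_i$ that cover $Y$. Suppose that $A_1,\dots,A_{i-1}$ have been chosen, and let $E$ be the complement of their union. The currents $S_l\on f_l^{-1}(E)$ are integral, being differences of integral currents. By Theorem \ref{thm:cut}, the set $A_i=E\cap\{d(\cdot,K_i)\le t\}$ has the required properties for almost every small $t>0$. These sets cover $Y$ because the $K_i$ do.
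\end{proof}

The second lemma is the finite case of Kantorovich duality, familiar from the minimal connections of Brezis, Coron and Lieb \cite{BCL}. We include the standard argument.

\begin{lemma}\label{lem:matching}
For every $S\in\bI_1(X)$, there are finitely many points $x_j,y_j\in X$ with
\[
\partial S=\sum_j\big(\bb{y_j}-\bb{x_j}\big)
\quad\text{and}\quad
\sum_j d(x_j,y_j)\le\bM(S).
\]
\end{lemma}

\begin{proof}
We may assume that $\partial S\neq0$. Since $\partial S\in\bI_0(X)$ and $\partial S(1)=0$, it has the stated form. Relabel the $y_j$ so that $\sum_j d(x_j,y_j)$ is minimal. Give a step from an index $i$ to an index $j$ the weight $d(x_i,y_j)-d(x_j,y_j)$. By minimality, no closed walk has negative weight. Hence there is a least weight $a_j$ of a walk ending at $j$, and
\[
a_j+d(x_j,y_j)\le a_i+d(x_i,y_j)\quad\text{for all }i,j.
\]
The $1$-Lipschitz function $u=\min_i\,(a_i+d(x_i,\cdot))$ therefore satisfies $u(y_j)\geq a_j+d(x_j,y_j)$ and $u(x_j)\le a_j$. It follows that $\sum_j d(x_j,y_j)\le\partial S(u)=S(1,u)\le\bM(S)$.
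\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $c\geq1$ be the quasiconvexity constant, and let $\Lambda>0$ be such that all integral $1$-cycles of mass less than $\Lambda$ are boundaries. Since $X$ is a compact topological manifold, there is $0<\delta<\Lambda/(3c)$ such that every ball of radius $c\delta$ lies in a contractible subset of $X$. Call a singular chain small if the image of each of its simplices has diameter less than $\delta$. The complex of small chains computes $H_\bullet(X)$; see \cite[Proposition 2.21]{Hatcher}.

For all $x,y\in X$, fix a Lipschitz curve $\gamma_{xy}\colon[0,1]\to X$ from $x$ to $y$ of length at most $c\,d(x,y)$. For a singular $1$-simplex $\sigma$, put $\overline{\sigma}=\gamma_{\sigma(0)\sigma(1)}$, and extend this linearly to $C_1(X)$. Note that $b\overline{z}=bz$. If $\tau$ is a small $2$-simplex, then $\bb{\overline{b\tau}}$ is a cycle of mass at most $3c\delta<\Lambda$, hence a boundary. Thus,
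\[
\Psi\colon H_1(X)\to H_1^\IC(X),\qquad \Psi[z]=[\bb{\overline{z}}]\quad\text{for small cycles }z,
\]
is a well-defined homomorphism. If $\sigma$ is a small $1$-simplex, then the singular cycle $\sigma-\overline{\sigma}$ lies in $B(\sigma(0),c\delta)$ and so bounds in $X$. Together with \eqref{eq:Theta-lip}, this gives $\Theta\Psi[z]=[\overline{z}]=[z]$. In particular, $\Psi$ is injective.

To prove surjectivity, let $T\in\bI_1(X)$ be a cycle. As $\norm{T}$ has no atoms, $X$ is covered by finitely many open balls of $\norm{T}$-measure less than $\delta/c$. By Lemma \ref{lem:partition}, we can write $T$ as a finite sum of integral currents $T_i$ with $\bM(T_i)<\delta/c$. Apply Lemma \ref{lem:matching} to $T_i$ and put $z_i=\sum_j\gamma_{x_jy_j}$. These curves have total length less than $\delta$. Hence $z_i$ is small, and $T_i-\bb{z_i}$ is a cycle of mass less than $2\delta<\Lambda$, so it is a boundary. The chain $z=\sum_i z_i$ satisfies $\overline{z}=z$, and it is a singular cycle because $\bb{bz}=\partial T=0$. We conclude that $\Psi[z]=[\bb{z}]=[T]$.
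\end{proof}

\section{Homology in arbitrary degree}\label{sec:all}

We prove Theorem \ref{thm:all} by repeating the operations of Section \ref{sec:codim}. As there, $M$ is oriented, $\varphi$ is the map in \eqref{eq:Theta}, and $T\in\bI_n(X)$ is a cycle with $\varphi_\#T=\bb{M}$.

Fix a smooth triangulation of $M$ \cite{Whitehead} and let $U_v$ be the open star of the vertex $v$. Let $L_j$ be the free abelian group on the tuples $\sigma=(v_0,\dots,v_j)$ of vertices, not necessarily distinct, that span a closed simplex $|\sigma|$. The latter condition is equivalent to $U_{v_0}\cap\dots\cap U_{v_j}\neq\emptyset$. We regard $\sigma$ as an affine singular simplex, so that $L=L_\bullet$ is a complex of Lipschitz chains. This ordered chain complex computes the singular homology and cohomology of $M$; see \cite[\S\S 13, 34]{Munkres}. The oriented $n$-simplices sum to a fundamental cycle $\mu\in L_n$ with $\bb{\mu}=\bb{M}$.

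Given Borel partitions $(A_v^m)_v$ of $M$ with $\overline{A_v^m}\subset U_v$, one for each $0\le m\le n$, and given $S\in\bI_k(M)$ with $k\le n$, define
\[
S_{v_0}=S\on A^k_{v_0},\qquad
S_{v_0\dots v_j}=\partial(S_{v_0\dots v_{j-1}})\on A^{k-j}_{v_j}\quad(1\le j\le k).
\]
For currents in $X$, use the sets $\varphi^{-1}(A_v^m)$ instead. We choose the partitions in the order $m=n,n-1,\dots,0$, by Lemma \ref{lem:partition}, so that all these currents are integral whenever $S=T$ or $S=\bb{\sigma}$ for a generator $\sigma$ of $L_k$. This is possible because at stage $m$ only finitely many $m$-currents have to be cut, and they are determined by the earlier stages.

From now on, $S$ denotes either $T$ or a current $\bb{z}$ with $z\in L_k$. The current $S_{v_0\dots v_j}$ is additive in $S$. It is supported in $\spt S$ and in $U_{v_0}\cap\dots\cap U_{v_j}$, or in the preimage of this set if $S=T$. So it vanishes unless $(v_0,\dots,v_j)\in L_j$, and we can define
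\[
D(S)=\sum_{j=0}^k\ \sum_{v_0,\dots,v_j}(v_0,\dots,v_j)\otimes S_{v_0\dots v_j}\ \in L\otimes\bI_\bullet.
\]
If $k>n$, then $S=0$ and we put $D(S)=0$. The tensor product carries the differential $\partial_\otimes(a\otimes R)=ba\otimes R+(-1)^ja\otimes\partial R$ for $a\in L_j$.

\begin{lemma}\label{lem:chain}
We have $\partial_\otimes D(S)=D(\partial S)$.
\end{lemma}

\begin{proof}
Let $0\le j<k$. Summing over a single index $v_i$ undoes the corresponding restriction. Since $\partial\partial=0$, we get
\[
\sum_{v_i}S_{v_0\dots v_{j+1}}=
\begin{cases}
(\partial S)_{v_1\dots v_{j+1}}, & i=0,\\
0, & 0<i\le j,\\
\partial(S_{v_0\dots v_j}), & i=j+1.
\end{cases}
\]
Hence the coefficient of $w=(w_0,\dots,w_j)$ in $\partial_\otimes D(S)$ is
\[
(\partial S)_w+(-1)^{j+1}\partial(S_w)+(-1)^j\partial(S_w)=(\partial S)_w.\qedhere
\]
\end{proof}

Next, we compare $D$ with the Alexander--Whitney chain map
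\[
G\colon L\to L\otimes\bI_\bullet(M),\qquad
G(v_0,\dots,v_k)=\sum_{j=0}^k(v_0,\dots,v_j)\otimes\bb{(v_j,\dots,v_k)},
\]
by the method of acyclic carriers.

\begin{lemma}\label{lem:carrier}
The cycles $D(\bb{M})$ and $G(\mu)$ are homologous in $L\otimes\bI_\bullet(M)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chain}, $F(z)=D(\bb{z})$ is a chain map. For a generator $\sigma$, let $L(\sigma)\subset L$ be generated by the tuples of vertices of $\sigma$, and put $E(\sigma)=L(\sigma)\otimes\bI_\bullet(|\sigma|)$. This subcomplex contains $G(\sigma)$. It also contains $F(\sigma)$, because $U_v$ meets $|\sigma|$ only if $v$ is a vertex of $\sigma$. For the same reason, $F(v)=v\otimes\bb{v}=G(v)$ for every vertex $v$.

The complex $E(\sigma)$ has no homology in positive degrees. Indeed, $L(\sigma)$ is chain homotopy equivalent to $\Z$, placed in degree zero. Moreover, $|\sigma|$ is bi-Lipschitz to a Euclidean simplex, where every integral cycle of positive dimension bounds a cone \cite[Section 10]{AK}.

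We now construct $h$ with $F-G=\partial_\otimes h+hb$ and $h(\sigma)\in E(\sigma)$ by induction on the degree. Put $h=0$ on $L_0$. For a generator $\sigma$ of positive degree, $F(\sigma)-G(\sigma)-h(b\sigma)$ is a cycle in $E(\sigma)$, and we let $h(\sigma)\in E(\sigma)$ be a chain that it bounds. Then $F(\mu)-G(\mu)=\partial_\otimes h(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since $H_k(X)=0$ for $k>n$, we may assume that $k=n-j$ with $0\le j\le n$. For a cochain $\omega\colon L_j\to\Z$, extended by zero to the other degrees, define $P_\omega(a\otimes R)=\omega(a)R$. Then
\begin{equation}\label{eq:leibniz}
P_\omega\,\partial_\otimes=P_{\omega\circ b}+(-1)^j\,\partial P_\omega.
\end{equation}
By Lemma \ref{lem:chain}, $D(T)$ is a cycle. So \eqref{eq:leibniz} shows that $P_\omega D(T)\in\bI_k(X)$ is a cycle if $\omega$ is a cocycle, and a boundary if $\omega$ is a coboundary. We obtain a homomorphism
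\[
\Phi\colon H^j(M)\to H_k^\IC(X),\qquad \Phi[\omega]=[P_\omega D(T)].
\]
Let $\omega$ be a cocycle. By \eqref{eq:natural}, we have $\varphi_\#P_\omega D(T)=P_\omega D(\bb{M})$. By Lemma \ref{lem:carrier} and \eqref{eq:leibniz}, this cycle is homologous to $P_\omega G(\mu)$, which equals $\bb{\mu\frown\omega}$ by the definition of the cap product. Thus,
\[
\Theta\Phi[\omega]=\varphi_*^{-1}\big([M]\frown[\omega]\big).
\]
Poincar\'e duality \cite[Theorem 3.30]{Hatcher} says that $[\omega]\mapsto[M]\frown[\omega]$ is an isomorphism $H^j(M)\to H_{n-j}(M)$. Hence $\Theta\Phi$ is an isomorphism, and $\Phi(\Theta\Phi)^{-1}$ is a right inverse of $\Theta$.
\end{proof}

\end{document}
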